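# Low-degree invariants approach to $n$-qubit entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generic four-qubit entanglement under invertible local operations is characterized by polynomial invariants of degree at most six. We show that the required degree does not grow with the number $n$ of qubits. For both unitary and invertible local operations, invariants of degree at most twelve determine the class of a generic pure state when $n\ge30$. For all sufficiently large $n$ degree six suffices, and this is optimal. We also show that the fourpartite measure proposed by Mandilara and Viola is not an entanglement monotone. In its place we construct, for every $n$, a monotone that vanishes on all biseparable states. It comes from an invariant of degree $(1+o(1))\ln^2 n/\ln\ln n$, where linear growth had been expected, and we prove a logarithmic lower bound.

## I. Introduction

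Pure states of four qubits are the largest case in which entanglement classes under stochastic local operations and classical communication (SLOCC) are fully understood [1,2]. Using nilpotent polynomials [3], Mandilara and Viola [4] expressed the canonic form of a generic four-qubit state through invariants of degree two and six. They also proposed a measure $\mathcal K_4$ of genuine fourpartite entanglement, and left open whether it is a monotone.

For general $n$, Gour and Wallach showed that the polynomial invariants of all degrees together distinguish almost all SLOCC classes [5]. The available degree bounds concern the whole ring of invariants and are at least exponential; the smallest one stated is $2^{4n}$ [6]. Normal forms decide equivalence in wide generality [7], and the field of local unitary invariants of mixed states is known to be rational [8]. To our knowledge, no degree independent of $n$ has been shown to suffice for generic pure states.

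Invariants that vanish on all biseparable states, called *filters*, were introduced by Osterloh and Siewert [9] and studied in detail for four and five qubits by Đoković and Osterloh [10]. The general construction led to the suggestion that an $n$-qubit filter needs degree at least $2(n-1)$ [11].

Here we carry both the generic classification and the measure of Ref. [4] to $n$ qubits. Theorem 1 shows that a bounded degree classifies generic states, and that for large $n$ the optimal degree is exactly six. Theorem 2 gives filters of polylogarithmic degree.

Section II introduces the tensors from which our invariants are built. Section III treats the classification and Sec. IV the measures. Section V discusses the limits of the results.

## II. Polynomial invariants for entanglement description

Let $\psi\in(\mathbb C^2)^{\otimes n}$ and $G=SL(2,\mathbb C)^n$. An *$sl$-invariant* is a $G$-invariant polynomial in $\psi$. An *$su$-invariant* is a polynomial in $\rho=\psi\psi^\dagger$ that is invariant under local unitaries.

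In the $su$ case we replace $\psi^*$ by an independent vector $\chi$. The $su$-invariants are then the polynomials in $\rho=\psi\chi^T$ that are invariant under $\psi\mapsto g\psi$, $\chi\mapsto(g^T)^{-1}\chi$ for $g\in G$. Degrees count all amplitudes, so $\rho$ has degree two. To treat both cases together, we write $z=\psi$ or $z=(\psi,\chi)$.

For a string $P$ of Pauli matrices $1,X,Y,Z$, define

$$
T_P=\psi^T\epsilon^{\otimes n}P\,\psi\quad(sl),\qquad T_P=\chi^TP\,\psi\quad(su),\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{1}
$$

The *weight* of $P$ is the size of its support. The strings with support exactly $A$ give a tensor $T_A$ in $E_A=(\mathbb C^3)^{\otimes A}$. Under $G$ it transforms as $T_A\mapsto O_AT_A$, where $O_A=\bigotimes_{i\in A}O_i$ with $O_i\in SO(3,\mathbb C)$. Every choice of the $O_i$ occurs.

Call $A$ *admissible* if $|A|\equiv n\pmod 2$. The matrix $\epsilon^{\otimes n}P$ is symmetric when the support of $P$ is admissible. Otherwise it is antisymmetric, and $T_P=0$ in the $sl$ case.

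Three sets $(A,B,C)$ form a *triangle* if no qubit lies in exactly one of them. A triangle carries an invariant trilinear form $t$ on $E_A\times E_B\times E_C$. It is the bilinear dot product at qubits lying in two of the sets, and the determinant at qubits lying in all three. Define $x*y\in E_C$ by

$$
t(x,y,v)=(x*y)\cdot v .
$$

For product tensors, the factor of $x*y$ at $i\in C$ is $x_i$, $y_i$ or $x_i\times y_i$, according as $i$ lies in $A\setminus B$, $B\setminus A$ or $A\cap B$. Hence every standard basis tensor of $E_C$ has the form $x*y$. We obtain invariants of degree four and six,

$$
T_A\cdot T_A,\qquad t(T_A,T_B,T_C). \tag{2}
$$

From now on the coordinates of $z$ are independent variables. Linear algebra is done over an algebraic closure $\Omega$ of $\mathbb C(z)$. We put $s=6$ for even $n$ and $s=7$ for odd $n$.

**Lemma 1.** *If $|L|\le n/2$, the components of the tensors $T_A$ with $A\subseteq L$ admissible are algebraically independent.*

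*Proof.* Take $\psi$ maximally entangled between $L$ and part of its complement. The vectors $P\psi$ with $P$ supported in $L$ are linearly independent. Hence so are the gradients of the functions $T_P$ in question. ∎

A determinant built from these tensors is therefore nonzero as soon as it is nonzero for one freely chosen set of values.

**Lemma 2.** *Consider the tensors $T_A*T_B\in E_C$, where $A,B$ are admissible and $(A,B,C)$ is a triangle.*

*(a) They span $E_C$ if $3\le|C|\le n/2-7$.*

*(b) If $s+2\le|C|\le n/2-4\cdot3^{s+2}$, those with $s\le|A|,|B|\le|C|-2$ already span $E_C$.*

*Proof.* Fix $C_0\subseteq C$. A *label* is a triple $\lambda=(y,\alpha,\beta)$ with $y\in\{1,2,3\}^{C_0}$ and $\alpha,\beta\in\{0,1\}$. Suppose each label is assigned sets $A_\lambda,B_\lambda$, disjoint from $C\setminus C_0$, such that:

- $(A_\lambda,B_\lambda,C_0)$ is a triangle;
- $|A_\lambda|\equiv\alpha$ and $|B_\lambda|\equiv\beta \pmod 2$;
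- all these sets are distinct, and together with $C$ they cover at most $n/2$ qubits.

Choose $u_\lambda,v_\lambda$ with $u_\lambda*v_\lambda=e_y$. By Lemma 1 we may specialize

$$
T_{A_\lambda\cup D}=u_\lambda\otimes e_1^{\otimes D},\qquad T_{B_\lambda\cup D}=v_\lambda\otimes e_2^{\otimes D},
$$

for every $D\subseteq C\setminus C_0$ that makes the index set admissible.

Given $x\in\{1,2,3\}^C$, let $y$ be its restriction to $C_0$. Let $D_1$ and $D_2$ consist of the qubits of $C\setminus C_0$ with $x_i\ne2$ and $x_i\ne1$, respectively. Choose $\alpha,\beta$ so that $A=A_\lambda\cup D_1$ and $B=B_\lambda\cup D_2$ are admissible. Since $e_1\times e_2=e_3$, we get $T_A*T_B=e_x$. It remains to assign the sets.

(a) Take $C_0=\{a,b,c\}$ and seven qubits outside $C$. These have 64 subsets of each parity, so the 108 labels can be given distinct subsets $K_\lambda$ with $|K_\lambda|\equiv\alpha$. Put $A_\lambda=\{a,c\}\cup K_\lambda$. Put $B_\lambda=\{b,c\}\cup K_\lambda$ if $\alpha=\beta$, and $B_\lambda=\{b\}\cup K_\lambda$ otherwise.

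(b) Take $|C_0|=s+2$ and give each label its own qubit outside $C$. Let $A_\lambda$ consist of that qubit and the first $s-2$ or $s-1$ elements of $C_0$, as the parity requires. Define $B_\lambda$ likewise with the last elements. The two sets cover $C_0$ because $2(s-2)\ge s+2$. The resulting $A,B$ have sizes between $s-1$ and $|C|-2$, and admissibility excludes $s-1$. ∎

## III. Generic entanglement classes for $n$ qubits

Call a family of invariants *generically complete* if every polynomial invariant is a rational function of its members.

**Theorem 1.** *The following hold in both the $sl$ and the $su$ case.*

*(a) For $n\ge30$, the invariants of degree at most twelve are generically complete.*

*(b) For $n\ge10^{10}$, the invariants (2), of degree at most six, are generically complete.*

*(c) For no $n\ge4$ are the invariants of degree below six generically complete.*

**Corollary.** *In cases (a) and (b), almost every state $\psi$ has the following property. Any state $\phi$ on which the stated invariants take the same values as on $\psi$ lies in $G\psi$ ($sl$ case), or is local-unitarily equivalent to $\psi$ ($su$ case).*

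In particular, $\phi$ is SLOCC equivalent to such a $\psi$ exactly when the $sl$-invariants agree after a rescaling of $\phi$.

*Proof of the Corollary.* Write the finitely many generators of the invariant ring as $p_j/\Delta$, with $p_j$ and $\Delta$ polynomials in the stated invariants. If $\Delta(\psi)\ne0$, all polynomial invariants then agree on $\psi$ and $\phi$. This settles the $su$ case, since invariants separate the orbits of a compact group.

In the $sl$ case, almost every orbit is closed [5] and of maximal dimension. A level set of all invariants contains a unique closed orbit, which lies in the closure of every other orbit in that set. If the closed orbit has maximal dimension, there is no other orbit. ∎

*Proof of (c).* There are no $sl$-invariants of odd degree, and the quartic ones form a space of dimension $(2^{n-1}+(-1)^n)/3$ [5]. The square of a quadratic invariant lies in that space. This dimension is smaller than $2^n-3n$, a lower bound for the number of algebraically independent invariants.

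The $su$-invariants of degree below six are polynomials in $\mathrm{Tr}\rho$ and the subsystem purities. At most $2^{n-1}$ of these are independent, whereas at least $2^{n+1}-3n-1$ are needed. ∎

### A. Reduction to local rotations

Put $\nu=\lfloor n/3\rfloor+(n\bmod3)$, so that $\nu\le(n+4)/3$. The first step recovers a generic state from tensors of order at most about $n/3$. It is related to the determination of states by their marginals [12], and it adapts Connelly's argument for generic rigidity [13].

**Lemma 3.** *Let $1\le\ell\le\nu-3$. Suppose $z'$ has coordinates in $\Omega$ and $T_C(z')=T_C(z)$ whenever $\ell\le|C|\le\nu+4$. Then $\psi'=\pm\psi$ in the $sl$ case, and $\rho'=\rho$ in the $su$ case.*

*Proof.* Let $\mathcal P$ be the set of strings with weight in this range, restricted to admissible supports in the $sl$ case. The gradient $\nabla T_P$ equals $2\epsilon^{\otimes n}P\psi$ or $(P^T\chi,P\psi)$, and is linear in $z$. At any point these gradients span at most $2^n$ dimensions ($sl$) or $2^{n+1}-1$ dimensions ($su$), since in the latter case they are orthogonal to $(\psi,-\chi)$.

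Let $W(z)$ be the linear space of points at which all linear relations among the $\nabla T_P(z)$, $P\in\mathcal P$, still hold. We claim that the span at $z$ has the maximal dimension, and that $\dim W(z)\le1$ ($sl$) or $\dim W(z)\le2$ ($su$).

The claim implies the lemma. Partial derivatives extend to $\Omega$, and differentiating the hypothesis gives $\Lambda\nabla T_P(z')=\nabla T_P(z)$ for a matrix $\Lambda$ independent of $P$. By maximality, $\Lambda$ is injective on the span at $z'$. Hence $z'\in W(z)$, which means $z'=\lambda\psi$ or $z'=(\lambda\psi,\mu\chi)$. The hypothesis then forces $\lambda^2=1$ or $\lambda\mu=1$.

It suffices to verify the claim at one complex point $z_0$. Indeed, choose gradients that form a basis of the span at $z_0$. If the rank there is maximal, the other gradients are combinations of these with rational coefficients regular at $z_0$. Thus $W$ is the kernel of a matrix regular at $z_0$, and $\dim W(z)\le\dim W(z_0)$.

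Let $\psi_0$ be a product of $\nu$ blocks: $\lfloor n/3\rfloor$ copies of $|000\rangle+|111\rangle$, and $|0\rangle$ on each remaining qubit. Put $\chi_0=\psi_0$. Up to scale, $\psi_0$ is the only vector fixed by the generators $ZZ1$, $Z1Z$, $XXX$ on the triples and $Z$ on the single qubits.

*The span.* Apply one of $1,Z_1,X_j,Y_j$ ($j=1,2,3$) on each triple, and one of $1,X$ on each single qubit. The resulting vectors $P\psi_0$ form a basis.

On the blocks where $P$ is the identity, insert $XXX$ or $Z$, one block at a time, until the weight is admissible and at least $\ell$. This does not change $P\psi_0$. The process stops, because a string of odd weight on every block has admissible weight at least $\nu$. Each insertion flips the parity, so the final weight is at most $\max(\nu+2,\ell+5)=\nu+2$. This proves maximal rank in the $sl$ case.

In the $su$ case the gradient is $(v^*,v)$ with $v=P\psi_0$. If $v\ne\psi_0$, then $P$ anticommutes with a generator $S$ on a block where $P$ has weight one. Up to sign $iPS\in\mathcal P$, and it contributes $(-iv^*,iv)$. The rank is therefore $2(2^n-1)+1$.

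*The relations.* For each generator $S$ we find $P\in\mathcal P$ such that $PS\in\mathcal P$, up to a phase in the $sl$ case.

- In the $su$ case, take $P$ of weight $\ell$ supported outside the block of $S$.
- In the $sl$ case, take $P$ of admissible weight $\ell$ or $\ell+1$, acting on that block as $Z_1$ (triple) or $X$ (single qubit). Multiplying by $S$ raises its weight by 0 or 2.

The resulting relation at $z_0$ forces every point of $W(z_0)$ to satisfy $S\psi=\psi$, and also $S\chi=\chi$ in the $su$ case. This gives the stated bound on $\dim W(z_0)$. ∎

The second step recognizes local rotations by the trilinear forms they preserve.

**Lemma 4.** *Let $|M|>m\ge3$, and let an orthogonal map $R_C$ of $E_C$ be given for each $m$-subset $C\subset M$. Suppose that*

$$
t(R_Ax,R_By,R_Cv)=t(x,y,v) \tag{3}
$$

*whenever $A,B,C$ are distinct $m$-subsets of an $(m+1)$-subset of $M$. Then there are $O_i\in SO(3,\Omega)$ with $R_C=O_C$ for all $C$.*

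*Proof.* Write $A=U\cup\{a,b\}$, $B=U\cup\{b,c\}$ and $C=U\cup\{c,a\}$. Let $N_x:E_B\to E_C$ be the map $y\mapsto x*y$. Equation (3) says $N_{R_Ax}R_B=R_CN_x$. Hence conjugation by $R_B$ preserves the span of the operators $N_x^TN_{x'}$. For product tensors,

$$
N_x^TN_{x'}=(x_a\cdot x'_a)\bigotimes_{i\in U}\big[(x_i\cdot x_i')1-x_i'x_i^T\big]\otimes x_bx_b'^T\otimes1_c .
$$

The map $H\mapsto(\mathrm{Tr}H)1-H$ is invertible on $3\times3$ matrices, so this span is $\mathrm{End}(E_{B\setminus c})\otimes1_c$. Thus $R_B$ also normalizes its commutant $\mathrm{End}(E_c)$.

This holds for every $B$ and every $c\in B$. Automorphisms of a matrix algebra are inner, so $R_B$ is a tensor product. By orthogonality we may write $R_B=\lambda_B\bigotimes_iO_{B,i}$ with $O_{B,i}\in SO(3,\Omega)$ and $\lambda_B=\pm1$.

Both sides of (3) now factor over the qubits, so their factors are proportional. At qubit $b$ this makes $O_{A,b}^TO_{B,b}$ a scalar in $SO(3,\Omega)$, that is, the identity. Any two $m$-sets containing $b$ are linked by exchanges of one other element, so $O_{B,b}=O_b$ is independent of $B$.

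Equation (3) reduces to $\lambda_A\lambda_B\lambda_C=1$. An $(m+1)$-set has at least four $m$-subsets, so their signs are all equal, and hence equal to 1. ∎

Let $\mathbb K$ be the field generated over $\mathbb C$ by the invariants in part (a) or (b) of Theorem 1. An element of $\Omega$ lies in $\mathbb K$ exactly when it is fixed by every $\gamma\in\mathrm{Aut}(\Omega/\mathbb K)$. It is therefore enough to find, for each such $\gamma$, rotations $O_i\in SO(3,\Omega)$ and an $\ell$ with $1\le\ell\le\nu-3$ such that

$$
\gamma T_C=O_CT_C\qquad(\ell\le|C|\le\nu+4). \tag{4}
$$

Indeed, lift the $O_i$ to $g\in SL(2,\Omega)^n$ and apply Lemma 3 to $z'=g^{-1}\gamma z$. Every polynomial invariant $I$ then satisfies $\gamma I=I(\gamma z)=I(z')=I(z)$.

### B. Degree twelve

We first prove Theorem 1(a). Spanning properties were used in a similar way to bound degrees for finite groups in Ref. [14].

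Put $r=\lfloor n/2\rfloor-7$. For $3\le|C|\le r$, the quartic covariants $V_C=T_A*T_B$ span $E_C$ by Lemma 2(a). Their mutual dot products have degree eight and are fixed by $\gamma$. Hence there is an orthogonal $R_C$ with $\gamma V_C=R_CV_C$ for all of them.

The invariants $t(V_A,V_B,V_C)$ have degree twelve. So (3) holds for every triangle of sets with sizes between 3 and $r$. Lemma 4 with $m=3$ gives $R_C=O_C$ for $|C|=3$. The triangles $(C\setminus a,\,C\setminus b,\,C)$ extend this by induction to $|C|\le r$, because the products $x*y$ span $E_C$.

Now let $3\le|C|\le2r$, and write $C=A\cup B$ with $3\le|A|,|B|\le r$. The invariants $T_C\cdot(V_A*V_B)$ have degree ten, and the tensors $V_A*V_B$ span $E_C$. It follows that $\gamma T_C=O_CT_C$. Since $\nu+4\le2r$ for $n\ge30$, Eq. (4) holds with $\ell=3$. ∎

### C. Degree six

We turn to Theorem 1(b). The main difficulty is to control the tensors of one fixed order. Higher orders then follow from linear equations, as in the frequency-marching method of orbit recovery [15].

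**Step 1.** *Every rotation-invariant polynomial in the tensors $T_C$, $|C|=s$, that involves at most $s+2$ qubits belongs to $\mathbb K$.*

Choose disjoint sets of qubits $Q$ and $L$ with $|Q|=3^s$ and $|L|=N=\lfloor n/2\rfloor-3^s$. Fix $\gamma$. Let $\mathbb F$ be the field generated over $\mathbb C$ by the components of $T_A$ and $\gamma T_A$, where $A$ consists of one qubit of $Q$ and $s-1$ qubits of $L$. Its transcendence degree is at most

$$
\delta=2\cdot9^s\binom N{s-1}.
$$

Take an $s$-set $C\subset L$ and distinct $a,b\in C$. For $q\in Q$ put

$$
V_q=T_{(C\setminus a)\cup q}*T_{(C\setminus b)\cup q}\in E_C .
$$

The $2\cdot3^s$ tensors used here have distinct supports, so by Lemma 1 the $V_q$ form a basis. The same holds for the $\gamma V_q$. The equations $\gamma T_C\cdot\gamma V_q=T_C\cdot V_q$ therefore give

$$
\gamma T_C=R_CT_C,\qquad R_C\text{ a matrix over }\mathbb F. \tag{5}
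$$

The components of all these $T_C$ are algebraically independent over $\mathbb C$. A maximal subfamily that is independent over $\mathbb F$ thus omits at most $\delta$ of them. Call $C$ *bad* if one of its components is omitted. The fraction of $(s+2)$-subsets $M\subset L$ that contain a bad set is at most

$$
\binom{s+2}{2}\frac{\delta}{\binom Ns}=\frac{s(s+1)(s+2)\,9^s}{N-s+1}<\frac12 .
$$

Here the numerator is below $2.42\times10^9$ and the denominator exceeds $4.99\times10^9$.

Suppose $M$ contains no bad set. Substitute (5) into the equations stating that $\gamma$ fixes the invariants (2) on $s$-subsets of $M$. These become polynomial identities over $\mathbb F$ in variables independent over $\mathbb F$. Hence the $R_C$ are orthogonal and satisfy (3). By Lemma 4, $\gamma$ fixes every invariant of the order-$s$ tensors on $M$.

Now let $I$ be an invariant as in the statement. For each injection $\iota$ of its $s+2$ qubits into $L$, let $I_\iota$ be the relabelled invariant. We have shown that *every* $\gamma$ fixes $I_\iota$ for more than half of the $\iota$.

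Suppose $I\notin\mathbb K$. Qubit permutations preserve $\mathbb K$, so no $I_\iota$ lies in $\mathbb K$, and they are either all algebraic or all transcendental over it.

- If they are algebraic, take a finite Galois extension of $\mathbb K$ containing them. A uniformly random element of its Galois group moves each $I_\iota$ with probability at least $1/2$. Some element thus moves at least half of them, and it extends to $\Omega$.
- If they are transcendental, each has a stabilizer of infinite index in $\mathrm{Aut}(\Omega/\mathbb K)$. By Neumann's lemma, no group is a finite union of subgroups of infinite index [16]. Some $\gamma$ thus moves all of them.

Either case is a contradiction, so $I\in\mathbb K$.

**Step 2.** *For each $\gamma$ there are rotations $O_i$ with $\gamma T_C=O_CT_C$ for all $|C|=s$.*

Take a qubit $i$, an $(s+1)$-set $D\ni i$, and two $s$-subsets of $D$ containing $i$. Contract each of the two tensors with itself at all qubits except $i$. This gives symmetric $3\times3$ matrices $S_1,S_2$. Let $v$ be the axial vector of the antisymmetric matrix $[S_1,S_2]$, and let $H_{i,D}$ have columns $v,S_1v,S_1^2v$.

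By Lemma 1 we may specialize $S_1$ to $\mathrm{diag}(1,2,3)$ and $S_2$ to the all-ones matrix. Then $v$ has no zero component, so $H_{i,D}$ is invertible by the Vandermonde formula.

By Step 1, $\gamma$ fixes $H_{i,D}^TH_{i,D}$ and $\det H_{i,D}$. Hence $\gamma H_{i,D}=O_{i,D}H_{i,D}$ with $O_{i,D}\in SO(3,\Omega)$. If $D'\ni i$ differs from $D$ in one element, $\gamma$ also fixes $H_{i,D}^TH_{i,D'}$. Therefore $O_{i,D}=O_i$ does not depend on $D$.

Finally, for $C\subset D$, contract $T_C$ with one column of $H_{i,D}$ at each $i\in C$. These contractions are fixed by $\gamma$, again by Step 1. This gives $\gamma T_C=O_CT_C$.

**Step 3.** Proceed by induction on $|C|$ in the range of Lemma 2(b). The spanning tensors $T_A*T_B$ of that lemma involve only admissible orders from $s$ to $|C|-2$. So $\gamma(T_A*T_B)=O_C(T_A*T_B)$. Since $\gamma$ fixes $T_C\cdot(T_A*T_B)$, we get $\gamma T_C=O_CT_C$.

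For $n\ge10^{10}$ we have $\nu+4\le n/2-4\cdot3^{s+2}$. Hence (4) holds with $\ell=s+2$, and Theorem 1 is proved. ∎

## IV. Entanglement measures for $n$ qubits

### A. The fourpartite measure $\mathcal K_4$

We recall the definition from Ref. [4]. Rotate a normalized state by local unitaries so that $|\psi_{0000}|$ is maximal. Write it as $\psi_{0000}F(\sigma^+)|0000\rangle$, where $F$ is the nilpotent polynomial. Let $\beta_{ij}$ and $\beta_{1234}$ be the quadratic and quartic coefficients of the tanglemeter $\ln F$.

Let $\mathcal D_4$ be the determinant of the $4\times4$ matrix with diagonal entries $-\beta_{1234}$ and $(i,j)$ entry $2\beta_{jk}\beta_{jl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Then

$$
\mathcal K_4=4|\psi_{0000}|^4\,|\mathcal D_4|^{1/2},
$$

which equals 1 on the GHZ state.

**Proposition.** *$\mathcal K_4$ is not an entanglement monotone.*

*Proof.* Consider $\eta\propto(|0\rangle+\frac12|1\rangle)^{\otimes4}+(|0\rangle-\frac12|1\rangle)^{\otimes4}$, for which

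$$
F(x)=1+\tfrac14\sum_{i<j}x_ix_j+\tfrac1{16}x_1x_2x_3x_4 .
$$

We check that this form is canonic. Let $a_k$ and $b_k$ be the elementary symmetric functions of the $|x_i|$ and of the $|x_i|^2$. The Cauchy–Schwarz and arithmetic–geometric mean inequalities give $2a_2\le3b_1$, $a_2^2\le6b_2$, $6a_4\le b_2$ and $2a_2a_4\le3b_3$. Hence

$$
|F(x)|^2\le1+\tfrac34b_1+\tfrac{19}{48}b_2+\tfrac3{64}b_3+\tfrac1{256}b_4\le\tfrac14+\tfrac34\prod_i(1+|x_i|^2).
$$

The squared overlap with a product state is proportional to $|F(x)|^2/\prod_i(1+|x_i|^2)$, or to a limit of this ratio. Its unique maximum is thus at $x=0$.

We have $\beta_{ij}=1/4$ and $\beta_{1234}=-1/8$. Every entry of the matrix equals $1/8$, so $\mathcal K_4(\eta)=0$. A local filtering operation converts $\eta$ into the GHZ state with positive probability, and so increases the average of $\mathcal K_4$. ∎

The example also shows that the condition $\mathcal D_4=0$, which defines the four special tanglemeter families in Ref. [4], is not a property of the SLOCC class.

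### B. Measures for $n$-partite entanglement

A pure state is *biseparable* if it is a product across some bipartition. Let $\Pi_n$ be the shortest initial list of primes whose product is at least $n$. Put $d_2=2$, $d_p=p+1$ for odd $p$, and $D_n=2\sum_{p\in\Pi_n}d_p$.

**Theorem 2.** *Let $n\ge2$.*

*(a) There is an $sl$-invariant $\Phi_n$, symmetric under qubit permutations, that vanishes on all biseparable states and is nonzero on the GHZ state. Its degree is*

$$
D_n=(1+o(1))\frac{\ln^2n}{\ln\ln n},
$$

*and $|\Phi_n|^{2/D_n}$ is an entanglement monotone.*

*(b) Every nonzero homogeneous polynomial in $\psi$ that vanishes on all biseparable states has degree at least $\log_2n-2\log_2\log_2n$.*

*Proof of (a).* For each prime $p$ we build an $SL(2)$-invariant linear form $w$ on $d=d_p$ copies of one qubit. It will satisfy $w\circ\tau=\omega w$, where $\omega=e^{2\pi i/p}$ and $\tau$ shifts the first $p$ copies cyclically.

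For $p=2$ take $w=\epsilon$. For odd $p$ and $x\in\{0,1\}^d$, set

$$
u(x)=\epsilon_{x_1x_2}\epsilon_{x_3x_4}\cdots\epsilon_{x_px_{p+1}},\qquad w=\sum_{j=0}^{p-1}\omega^{-j}\,u\circ\tau^j .
$$

If $w$ were zero, irreducibility of the cyclotomic polynomial would make the integers $u(\tau^jx)$ independent of $j$. But for $x=0101\cdots01$ we have $u(x)=1$, while one shift of $x$ begins with $00$. So $w\neq0$.

Apply $w$ to the $d$ copies of each of the first $n-1$ qubits in $\psi^{\otimes d}$. This leaves a vector $\Gamma_w(\psi)$ on the $d$ copies of qubit $n$. With $w^*$ the complex conjugate form, define

$$
J_p(\psi)=\Gamma_w(\psi)^T\,\epsilon^{\otimes d}\,\Gamma_{w^*}(\psi). \tag{6}
$$

This is an $sl$-invariant of degree $2d_p$.

Let $\psi=\alpha\otimes\alpha'$, where $\alpha$ is a state of a nonempty set $A$ not containing qubit $n$. Then $\Gamma_w(\psi)$ has the scalar factor $c=w^{\otimes A}(\alpha^{\otimes d})$. Shifting the copies leaves $\alpha^{\otimes d}$ unchanged, so $c=\omega^{|A|}c$. Thus $J_p(\psi)=0$ unless $p$ divides $|A|$. Since $0<|A|<n$, some $p\in\Pi_n$ fails to divide $|A|$. Hence $\prod_{p\in\Pi_n}J_p$ vanishes on every biseparable state.

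For $\psi=|0\cdots0\rangle+|1\cdots1\rangle$ we have $\Gamma_w=\sum_xw(x)^{n-1}|x\rangle$. Only strings with $d/2$ ones contribute, and flipping all bits multiplies $w$ by $(-1)^{d/2}$. Therefore

$$
J_p(\psi)=(-1)^{nd/2}\sum_x|w(x)|^{2n-2}\ne0 .
$$

Let $\Phi_n$ be the average of $\prod_pJ_p$ over the $n$ choices of the distinguished qubit. All terms agree on the GHZ state, so $\Phi_n$ is nonzero there.

By the prime number theorem, the largest prime in $\Pi_n$ is $y=(1+o(1))\ln n$, and $\sum_{p\le y}p\sim y^2/(2\ln y)$. This gives the asymptotics of $D_n$. Finally, a nonnegative $G$-invariant function that is homogeneous of degree one in $|\psi\rangle\langle\psi|$ is an entanglement monotone [17]. This applies to $|\Phi_n|^{2/D_n}$. ∎

*Proof of (b).* We combine the averaging identity in Fogarty's proof of Noether's bound with a covering argument known from zero-sum theory [18].

Write a polynomial of degree $d$ as $v(\psi^{\otimes d})$, with $v$ a linear form symmetric in the copies. Its coefficients are $v(x_1,\dots,x_n)$, where $x_i\in\{0,1\}^d$ lists the values of qubit $i$ in the $d$ copies. Vanishing on products across $A|A^c$ means that $v$ vanishes after symmetrizing the copies on each side separately. By the overall symmetry of $v$, this is equivalent to

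$$
\sum_{\pi\in S_d}v(\pi x_A,\,x_{A^c})=0\quad\text{for all }x. \tag{7}
$$

Suppose $n-1\ge2^d\ln d!$. Fix $x$, and choose $h_1,\dots,h_{n-1}\in S_d$ independently and uniformly. For a given $\pi$, the event $\pi h_ix_i=x_i$ has probability at least $2^{-d}$. The expected number of $\pi$ for which it fails at every $i$ is at most $d!(1-2^{-d})^{n-1}<1$. So for some choice of the $h_i$, every term of

$$
\sum_{\pi\in S_d}v\Big(\bigotimes_{i<n}\big(|x_i\rangle-|\pi h_ix_i\rangle\big)\otimes|x_n\rangle\Big)
$$

is zero. Expanding the product and using (7) leaves only $d!\,v(x)$. Hence $v=0$.

A nonzero polynomial must therefore have $n<1+2^d\ln d!\le d^22^d$, which gives the stated bound. ∎

The convex roof of $|\Phi_n|^{2/D_n}$ vanishes on all mixtures of biseparable states. Table I compares $D_n$ with the degree suggested as minimal in Ref. [11]. That value is undercut already at $n=14$, where $D_n=24$.

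| $n$ | 30 | 210 | 2310 | 30030 |
|---|---|---|---|---|
| $D_n$ | 24 | 40 | 64 | 92 |
| $2(n-1)$ | 58 | 418 | 4618 | 60058 |

*Table I. Degree of the invariant $\Phi_n$.*

## V. Discussion

The number of parameters describing generic entanglement grows exponentially with $n$, but the degree needed to determine them stays bounded. For large $n$ that degree is six, as in the four-qubit SLOCC classification. In the unitary case, this means that local-unitary-invariant observables on three copies identify almost every class. Genuine $n$-partite entanglement, in turn, has invariant measures whose minimal degree lies between $(1-o(1))\log_2 n$ and $(1+o(1))\ln^2n/\ln\ln n$.

Several limitations remain. Theorem 1 concerns generic states only: all nonconstant homogeneous $sl$-invariants, including $\Phi_n$, vanish on the $W$ state for $n\ge3$. We have not optimized the thresholds 30 and $10^{10}$. Some threshold is needed for degree six, since seven qubits have only 21 quartic and 70 sextic linearly independent $sl$-invariants [5], against 107 parameters.

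Our statements are also exact rather than robust. They do not conflict with the $\Omega(n/\log n)$ copies needed to test biseparability at constant accuracy [19]. The true threshold for degree six and the exact growth of the minimal filter degree remain open.
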